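\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\allowdisplaybreaks[3]

\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\KL}{KL}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{Capacity constrained verification with heterogeneous agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal assigns $m$ identical objects to $n$ agents without transfers and can audit at most $k$ of them. Erlanson and Kleiner solved this problem for identically distributed types. We characterize the optimal mechanisms for arbitrary independent types with finite means, allowing audit costs and general feasibility constraints. The principal values an audited winner at his net type and an unaudited winner at a score. The score preserves the mean of the type, is constant below a cutoff, and has slope between zero and one. For identical agents one kink suffices, which removes one of the three cutoffs in the earlier solution. If $1\le k<m<n$ and just one agent may differ from the others, the description is sharp: on any bounded interval, every positive function of this shape is the unique optimal score in some instance. With $m$ objects, $k$ audits and finitely many types, an optimal mechanism can be computed exactly in polynomial time.

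\medskip
\textit{Keywords}: Verification; Mechanism Design without Transfers; Asymmetric Agents

\medskip
\textit{JEL classification}: D82, D47
\end{abstract}

\newpage

\section{Introduction}

We study a principal who hands out several objects, cannot charge for them, and has too few audits to check every recipient. Each agent wants an object and privately knows how much the principal gains from giving him one. Erlanson and Kleiner (2024) showed that a \emph{merit-with-guarantee rule} is optimal when these values are drawn independently from one positive density on $[0,1]$. Such a rule is described by up to three cutoffs and a lottery.

Applicants for permits or grants, however, usually differ in ways that the principal sees before any audit. Such differences change the problem. Identical agents can be ranked in the same order for objects and for audits. With heterogeneous agents, the applicant whom the principal is most willing to accept on trust need not be the one whom she most wants to check.

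We characterize the optimal mechanisms for arbitrary independent types with finite means. Types may be negative, unbounded, or have atoms, audits may have agent-specific costs, and the two capacities may be replaced by more general constraints. The principal attaches a \emph{score} to each report. She counts an audited winner at his report net of the audit cost and an unaudited winner at his score, and picks a feasible outcome with the largest total. Ties are broken so that an agent's chance of winning without an audit does not depend on his report. The score has the same mean as the type, is constant below a cutoff, and never rises faster than the type (Theorem~\ref{thm:main}).

We then ask whether anything more can be said about the scores. With $m$ objects and $k$ audits there are two cases. If the agents are identical, or if $k=m$, or if $m=n$, scores of the form $\max\{\gamma,t-\delta\}$ are optimal (Theorem~\ref{thm:two}). In particular, the merit-with-guarantee rule never needs its third cutoff. If instead $1\le k<m<n$ and a single agent may have a different distribution, then on any bounded interval his unique optimal score can be any positive function of the shape described above (Theorem~\ref{thm:all}). The boundary between winning and losing is then a prescribed curve, which no finite list of cutoffs describes. The problem nevertheless remains tractable: for finite type spaces it can be solved exactly in time polynomial in the size of the marginal distributions (Theorem~\ref{thm:comp}).

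Our proofs do not use a characterization of feasible interim rules. We replace the principal's choice by a logit choice and show that suitable scores make it exactly incentive compatible. An optimal mechanism, including its lottery, is the limit as the noise vanishes.

\subsection{Related Literature}

The model is that of Erlanson and Kleiner (2024), henceforth EK; we refer throughout to their September 2024 version. They bound the interim allocation rule by three inequalities and show that the bound is attained, using an extension of Border (1991) and Che, Kim and Mierendorff (2013). We use their three inequalities when we treat identical agents. Taori (2026) studies a version with identically distributed agents who arrive one at a time.

Allocation with costly verification and no transfers goes back to Ben-Porath, Dekel and Lipman (2014). Ben-Porath, Dekel and Lipman (2019) and Chua, Hu and Liu (2023) allow several identical objects. These papers place no limit on the number of audits, and the case $k=m$ of Theorem~\ref{thm:two} is essentially theirs.

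The closest paper in method is Hu and Li (2026). They assign objects of different qualities to heterogeneous agents when audits are costly but unlimited. They show that optimal mechanisms give each agent a constant amount of unchecked quality and maximize a weight built from nondecreasing mean-preserving scores, and that the optimal scores minimize the expected maximal weight. The value formula and the optimality criterion in our Theorem~\ref{thm:main} are the counterparts of their Theorem~1, and we adopt their terms ``score'' and ``weight.'' In their model each audit decision is made separately, whereas here the winners compete for audits. Beyond extending the formula to this setting, we determine the shape of the scores, prove a converse, and construct a monotone optimal mechanism. Hu and Li also treat computation, for their own model, in a supplement.

Entropic smoothing is a standard device in linear programming and optimal transport (Cominetti and San Mart\'in 1994, Cuturi 2013), and Dughmi, Hartline, Kleinberg and Niazadeh (2017) use it in mechanism design. Our algorithm follows the ellipsoid approach of Cai, Daskalakis and Weinberg (2012). Its new ingredient is an exact computation of the required interim probabilities.

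\medskip

Section~\ref{sec:model} sets up the model and Section~\ref{sec:opt} states the results. Section~\ref{sec:why} explains the main steps and Section~\ref{sec:con} concludes. The proofs are in the appendix.

\section{Model and preliminaries}\label{sec:model}

The agents are $N=\{1,\dots,n\}$. Their types $t_i\in\R$ are independent. Type $t_i$ has distribution $F_i$, with support $T_i$ and $\E|t_i|<\infty$. An audit of agent $i$ reveals his type and costs $c_i\ge0$. Every type strictly prefers winning an object to losing.

An \emph{outcome} $o=(S,K)$ consists of a set $S$ of winners and a set $K\subseteq S$ of audited winners. It gives the principal $\sum_{i\in S}t_i-\sum_{i\in K}c_i$. The set of feasible outcomes is $\cO$. We assume that audits can be cancelled: if $(S,K)\in\cO$ and $K'\subseteq K$, then $(S,K')\in\cO$. To exclude irrelevant agents, we also assume that each agent wins in some feasible outcome and loses in another. The leading case is the \emph{capacity model},
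\[
\cO=\{(S,K):K\subseteq S,\ |S|\le m,\ |K|\le k\},\qquad 1\le k\le m\le n.
\]
Group quotas and monetary audit budgets are other examples. The \emph{EK setting} is the capacity model with $k<m<n$, no audit costs, and a common, strictly positive density on $[0,1]$.

Like EK, we work with direct mechanisms in which only prospective winners are audited and a detected liar gets nothing. A \emph{mechanism} $x$ is thus a measurable map from report profiles $\bt\in\prod_iT_i$ to lotteries over $\cO$. Suppose agent $i$ reports $t$ and the others are truthful. Let $P_i(t)$ be the probability that $i\in S$, let $A_i(t)$ be the probability that $i\in K$, and put $B_i:=P_i-A_i$. A false report $t'$ wins with probability $B_i(t')$.

\begin{definition}
A mechanism is \emph{Bayesian incentive compatible} (BIC) if $P_i(t)\ge B_i(t')$ for all $i$ and all $t,t'\in T_i$. It is \emph{balanced} if each $B_i$ equals a constant $\varphi_i$, the \emph{guarantee} of agent $i$.
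\end{definition}

Let $\Pi(x)$ be the principal's expected payoff under truthful reporting, and let $V$ be its supremum over BIC mechanisms. A BIC mechanism is \emph{optimal} if it attains $V$. The next observation is familiar from the papers cited above.

\begin{lemma}\label{lem:bic}
Every balanced mechanism is BIC. Every BIC mechanism can be made balanced by cancelling audits. This leaves the winners unchanged and does not lower $\Pi$.
\end{lemma}

We write $a^+=\max\{a,0\}$ and $a^-=\max\{-a,0\}$, and $\Top_l(z)$ for the sum of the $l$ largest entries of a vector $z$.

\section{Optimal mechanism}\label{sec:opt}

\subsection{Finding the optimal scores}

\begin{definition}
A function $y:\R\to\R$ is \emph{admissible} if $0\le y(t')-y(t)\le t'-t$ whenever $t\le t'$. A \emph{score} for agent $i$ is an admissible function $y_i$ with $\E y_i(t_i)=\E t_i$. Given the cost $c_i$, an admissible function $y_i$ has \emph{floor} $\gamma\in[-\infty,\infty)$ if
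\[
\max\{y_i(t),t-c_i\}=\max\{\gamma,t-c_i\}\quad\text{for all }t.
\]
\end{definition}

A finite floor means that $y_i(t)=\gamma$ for all $t\le\gamma+c_i$. A score can have floor $-\infty$ only if $c_i=0$ and $y_i(t)=t$ on $T_i$. Let $\cY$ be the set of score profiles. In uniqueness statements we identify scores that agree on $T_i$.

For $y\in\cY$, the \emph{weight} of the outcome $o=(S,K)$ is
\[
w(o,\bt,y):=\sum_{i\in K}(t_i-c_i)+\sum_{i\in S\setminus K}y_i(t_i).
\]
Put $W(\bt,y):=\max_{o\in\cO}w(o,\bt,y)$ and $D(y):=\E W(\bt,y)$. In a balanced mechanism, $\E[B_i(t_i)(t_i-y_i(t_i))]=0$ for every $i$. If $o$ is drawn from such a mechanism $x$, then
\begin{equation}\label{eq:weak}
\Pi(x)=\E\, w(o,\bt,y)\le D(y).
\end{equation}
This uses only that the $y_i$ preserve means. We call $y$ \emph{optimal} if it minimizes $D$ on $\cY$.

\begin{definition}
A \emph{score-with-guarantee rule} for $y\in\cY$ is a balanced mechanism that almost surely selects an outcome of maximal weight.
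\end{definition}

By \eqref{eq:weak} and Lemma~\ref{lem:bic}, any such rule is optimal. Our main result says that one always exists and that the scores can be taken to have floors.

\begin{theorem}\label{thm:main}
For all $(F_i,c_i)_{i\in N}$ and $\cO$ as in Section~\ref{sec:model}, the following hold.
\begin{enumerate}[(i)]
\item $V=\min_{y\in\cY}D(y)$, and there is an optimal profile in which every score has a floor.
\item For every optimal profile $y$, the optimal balanced mechanisms are exactly the score-with-guarantee rules for $y$.
\item Such a rule exists. It can be chosen so that, on a set of profiles of probability one, each agent's probability of winning and his probability of being audited are nondecreasing in his own report, holding the other reports fixed.
\end{enumerate}
\end{theorem}

By Lemma~\ref{lem:bic}, the remaining optimal mechanisms differ from these only by superfluous free audits. Below the cutoff $\gamma_i+c_i$, agent $i$ is almost surely not audited, and wins with probability $\varphi_i$. Above it, each increase in his type is divided between his score $y_i(t)$, which is his claim to an object, and the difference $t-c_i-y_i(t)$, which is his claim to an audit. Neither claim ever falls. Section~\ref{sec:why} describes how the ties are broken.

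\begin{example}
Let $n=4$, $m=2$, $k=1$, with free audits. Agents 1 and 2 have type 1 or 2 with equal probability. Agents 3 and 4 have type 3 with probability $1/3$ and type 0 otherwise. Take $y_1(t)=y_2(t)=t$ and $y_3=y_4\equiv1$.

If someone reports 3, audit and serve one such agent, and give the other object to the higher of agents 1 and 2. Otherwise serve agents 1 and 2, and with probability $5/6$ audit one who reports 2, if there is one. Break all ties evenly. These outcomes have maximal weight. Moreover $B_3=B_4=0$, and for $i=1,2$,
\[
B_i(1)=\tfrac59\cdot\tfrac14+\tfrac49=\tfrac7{12},\qquad
B_i(2)=\tfrac59\cdot\tfrac34+\tfrac49\left(1-\tfrac34\cdot\tfrac56\right)=\tfrac7{12}.
\]
The mechanism and the scores are therefore optimal. At the profile $(2,2,3,3)$, every optimal mechanism serves one agent of type 2 and one of type 3. The winners have neither the two highest types nor the two highest scores, so objects and audits must be assigned jointly.
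\end{example}

\subsection{When two cutoffs suffice}

\begin{theorem}\label{thm:two}
In the capacity model, suppose that (a) $k=m$, or (b) $m=n$, or (c) all agents have the same distribution and the same audit cost. Then there is an optimal profile of the form
\begin{equation}\label{eq:hinge}
y_i(t)=\max\{\gamma_i,\ t-\delta_i\},\qquad \gamma_i\in[-\infty,\infty),\quad\delta_i\in[c_i,\infty].
\end{equation}
In case (c), the same score can be used for all agents.
\end{theorem}

In the EK setting, maximizing the weight for a common score \eqref{eq:hinge} has a simple meaning. A type above $\gamma+\delta$ wins when it is one of the $m$ highest. A type between $\gamma$ and $\gamma+\delta$ wins and is audited when it is one of the $k$ highest. All other types below $\gamma+\delta$ are tied for the remaining objects. We recover the optimality of the merit-with-guarantee rule, with two cutoffs.

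EK allow three cutoffs, because their region $C^{allo}$ of types that are served efficiently may consist of two intervals (their Corollary~1). This never happens, even if the guarantee is not chosen optimally.

\begin{corollary}\label{cor:EK}
In the EK setting, for every guarantee $\varphi\in[0,m/n]$, the set $C^{allo}\setminus\{0\}$ is an interval with right endpoint $1$.
\end{corollary}

\subsection{When every score can occur}

The conclusion of Theorem~\ref{thm:two} fails for all remaining values of $(n,m,k)$ as soon as one agent is allowed to differ from the others.

\begin{theorem}\label{thm:all}
Consider the capacity model with $1\le k<m<n$ and no audit costs. Let $y:\R\to\R$ be admissible with floor $\gamma>0$, and let $I$ be a bounded interval. There are $\delta>0$ and distributions $F_1$ and $F_2=\dots=F_n$, whose common support is a compact interval containing $I$, with the following properties.
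\begin{enumerate}[(i)]
\item The optimal score profile is unique. It satisfies $y_1=y$ on $I$, and $y_j(t)=\max\{\gamma,t-\delta\}$ for $j\ge2$.
\item Every optimal mechanism almost surely gives the objects to $m$ agents with the highest scores.
\item If the difference quotients of $y$ on $[\gamma,\infty)$ are bounded away from $0$ and $1$, all the distributions have strictly positive densities.
\end{enumerate}
\end{theorem}

In the construction, $\gamma$ lies in the interior of the support. The proof therefore remains valid after an increasing affine change of units that maps the support onto $[0,1]$. The instances in (iii) then meet every assumption of EK except that $F_1\ne F_2$.

The function $y$ can be read off the allocation rule. Let $t_1\in I$, and suppose that the $m$th highest of the other types, $t^{(m)}$, exceeds $\gamma+\delta$. By (ii), agent~1 wins if $y(t_1)>t^{(m)}-\delta$ and loses if $y(t_1)<t^{(m)}-\delta$. Any class of mechanisms that always contains an optimal one must contain all these curves.

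\subsection{Computing the optimal mechanism}

\begin{theorem}\label{thm:comp}
In the capacity model with finite type spaces and rational data, $V$ and an optimal mechanism can be computed exactly, in deterministic time polynomial in the encoding length of $(F_i,c_i)_{i\in N}$. The mechanism is a lottery over polynomially many deterministic rules, each of which can be evaluated in polynomial time.
\end{theorem}

The numbers $n$, $m$ and $k$ are part of the input, so there may be exponentially many type profiles and outcomes.

\section{Why a score-with-guarantee rule is optimal}\label{sec:why}

The difficulty in Theorem~\ref{thm:main} is to break ties so that every report of every agent has the right chance of winning unaudited. We first remove the ties by adding noise. For $\eta>0$ and $y\in\cY$, the \emph{logit mechanism} selects $o\in\cO$ with probability proportional to $\exp(w(o,\bt,y)/\eta)$.

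\begin{lemma}\label{lem:logit}
For every $\eta>0$ there is $y^\eta\in\cY$ whose logit mechanism $x^\eta$ is balanced. It satisfies $\Pi(x^\eta)\ge D(y^\eta)-\eta n\log3$. As $\eta\downarrow0$, the mechanisms $x^\eta$ converge in $L^1$.
\end{lemma}

The limit is the rule in Theorem~\ref{thm:main}(iii). The bounds on the slope arise as follows. If an agent's type rises while his score is fixed, he becomes less likely to win unaudited. If both rise by the same amount, he becomes more likely to do so. A score that keeps this probability constant must have slope between zero and one.

The floor has a different source. A type whose score exceeds its net value is never audited, so the expected maximal weight depends on it only through a convex function of the score. Pooling the scores of such types as far as possible cannot raise $D$.

\begin{lemma}\label{lem:floor}
In any profile $y\in\cY$, the score $y_i$ can be replaced by a score with a floor without increasing $D$. The replacement depends only on $(y_i,F_i,c_i)$.
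\end{lemma}

Theorems~\ref{thm:two} and~\ref{thm:all} both rest on an inequality for binomial distributions. Let $1\le k<m\le r$, and suppose that each of $r$ agents is independently ``high'' with probability $h\in(0,1)$. Put $g_l(h):=\E\min\{\mathrm{Bin}(r,h),l\}$ and
\begin{equation}\label{eq:MLpsi}
M(h):=\frac{g_m(h)-g_k(h)}{rh},\quad
L(h):=\frac{m-g_m(h)}{r(1-h)},\quad
\psi(h):=\Pr\big(k\le\mathrm{Bin}(r-1,h)<m\big).
\end{equation}
Suppose that the $m$ best agents win and the $k$ best are audited. Then $M$ is the average chance that a high agent wins unaudited, and $L$ is the average chance that a low agent wins. An agent on the boundary between the two groups wins unaudited with probability $\psi$.

\begin{lemma}\label{lem:binom}
For all $h\in(0,1)$, $\psi(h)>\min\{M(h),L(h)\}$. Consequently, if $M(h_0)\le L(h_0)$, then $\psi>M$ and $M'>0$ on $(0,h_0]$.
\end{lemma}

For identical agents, the lemma rules out a second efficient region. For Theorem~\ref{thm:all}, it supplies a strict inequality at the kink of the score $\max\{\gamma,t-\delta\}$. This allows us to keep that score for $n-1$ agents while the score of the remaining agent follows a prescribed curve.

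\section{Conclusion}\label{sec:con}

Of the features of the merit-with-guarantee rule, the guarantee and the pooling of low types extend to heterogeneous agents. The description by cutoffs does not. In the capacity model, two cutoffs per agent suffice for all independent distributions exactly when $k=m$ or $m=n$. Otherwise the slope of a score can vary freely between zero and one above the floor.

For general distributions we obtain the tie-breaking lottery as a limit and not in closed form. Our arguments also rely on independence and on Bayesian incentives. We leave open the cases of correlated types and of ex-post incentive constraints.

\newpage
\appendix
\section{Appendix}

\subsection{Balanced mechanisms}

\begin{proof}[Proof of Lemma~\ref{lem:bic}]
In a balanced mechanism, $P_i(t)\ge B_i(t)=B_i(t')$. Conversely, take a BIC mechanism and let $\varphi_i:=\inf_tP_i(t)$, so that $B_i\le\varphi_i\le P_i$. If $A_i(t)=0$, then $B_i(t)=\varphi_i$ already. Otherwise, cancel the audit of agent $i$ after the report $t$ with probability $(\varphi_i-B_i(t))/A_i(t)\in[0,1]$, independently of everything else. The resulting mechanism is feasible, has the same winners and weakly lower costs, and satisfies $B_i\equiv\varphi_i$.
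\end{proof}

\subsection{Logit mechanisms}

Every score satisfies $|y_i(t)-\E t_i|\le\E|t-t_i|$, and hence
\begin{equation}\label{eq:bound}
|y_i(t)|\le|t|+2\E|t_i|.
\end{equation}
By the Arzel\`a--Ascoli theorem and dominated convergence, $\cY$ is compact under locally uniform convergence, and $D$ is continuous on it. The function
\[
D_\eta(y):=\E W_\eta(\bt,y),\qquad W_\eta(\bt,y):=\eta\log\sum_{o\in\cO}e^{w(o,\bt,y)/\eta},
\]
is continuous for the same reason. Note that $W\le W_\eta\le W+\eta n\log3$, because $|\cO|\le3^n$.

\begin{proof}[Proof of Lemma~\ref{lem:logit}]
\emph{Step 1: Balance.} Let $y^\eta$ minimize $D_\eta$ on $\cY$. Fix $i$ and the scores of the other agents. If agent $i$ has type $t$ and his score takes the value $z$, then
\begin{equation}\label{eq:Z}
\sum_{o\in\cO}e^{w/\eta}=Z_0+Z_1e^{z/\eta}+Z_2e^{t/\eta}.
\end{equation}
The three terms collect the outcomes in which $i$ loses, wins unaudited, and wins audited. The coefficients depend only on $\bt_{-i}$. Our assumptions on $\cO$ give $Z_0,Z_1>0$ and $Z_2\ge0$. Agent $i$ wins unaudited with probability
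\[
q(t,z):=\E_{\bt_{-i}}\left[\frac{Z_1e^{z/\eta}}{Z_0+Z_1e^{z/\eta}+Z_2e^{t/\eta}}\right].
\]
This is continuous and strictly increasing in $z$, with limits $0$ and $1$. For $\varphi\in(0,1)$, let $z_\varphi(t)$ be the solution of $q(t,z)=\varphi$. For $d\ge0$ we have
\[
q(t+d,z)\le q(t,z)\le q(t+d,z+d),
\]
so $z_\varphi$ is admissible. For each $t$, the map $\varphi\mapsto z_\varphi(t)$ is an increasing homeomorphism of $(0,1)$ onto $\R$. Since $|z_\varphi(t)-z_\varphi(0)|\le|t|$, the mean $\E z_\varphi(t_i)$ is continuous in $\varphi$ and takes every real value. Choose $\varphi$ so that it equals $\E t_i$. Then $z_\varphi$ is a score.

Let $G(t,z)$ be the expectation of $W_\eta$ over $\bt_{-i}$. Since $\partial G/\partial z=q$, the number $z_\varphi(t)$ is the unique minimizer of $G(t,z)-\varphi z$. The scores $z_\varphi$ and $y_i^\eta$ have the same mean. If they differed with positive probability, replacing $y_i^\eta$ by $z_\varphi$ would therefore lower $D_\eta$ strictly. Hence they agree almost surely and, by continuity, on all of $T_i$. Thus $B_i\equiv\varphi$.

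\medskip
\emph{Step 2: Payoff.} Let $H(x)\in[0,n\log3]$ be the expected entropy of the lottery $x(\bt)$. Let $\KL(x\|x')$ be the expected relative entropy of $x(\bt)$ with respect to $x'(\bt)$. By the definition of the logit mechanism, $w(o,\bt,y^\eta)=W_\eta(\bt,y^\eta)+\eta\log x^\eta(o\mid\bt)$. Taking expectations under a balanced mechanism $x$ and using the equality in \eqref{eq:weak}, we get
\begin{equation}\label{eq:gibbs}
\Pi(x)+\eta H(x)=D_\eta(y^\eta)-\eta\KL(x\|x^\eta).
\end{equation}
With $x=x^\eta$, this gives the claimed payoff bound.

\medskip
\emph{Step 3: Convergence.} Let $\eta'<\eta$. By \eqref{eq:gibbs},
\[
\Pi(x^\eta)-\Pi(x^{\eta'})+\eta\big(H(x^\eta)-H(x^{\eta'})\big)=\eta\KL(x^{\eta'}\|x^\eta).
\]
Adding the same identity with $\eta$ and $\eta'$ exchanged gives
\[
(\eta-\eta')\big(H(x^\eta)-H(x^{\eta'})\big)=\eta\KL(x^{\eta'}\|x^\eta)+\eta'\KL(x^\eta\|x^{\eta'}).
\]
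Hence $0\le\KL(x^{\eta'}\|x^\eta)\le H(x^\eta)-H(x^{\eta'})$. So $H(x^\eta)$ is monotone and bounded, and it converges as $\eta\downarrow0$. By the inequalities of Pinsker and Jensen,
\[
\big(\E\|x^\eta(\bt)-x^{\eta'}(\bt)\|_1\big)^2\le2\big(H(x^\eta)-H(x^{\eta'})\big).
\]
The family is therefore Cauchy in $L^1$.
\end{proof}

\subsection{Floors}

We use an elementary fact about the convex order.

\begin{lemma}\label{lem:convex}
Let $Y\ge X$ be integrable random variables, and let $\gamma\in[-\infty,\infty)$. If $\tilde Y=\max\{\gamma,X\}$ has the same mean as $Y$, then $\E\chi(\tilde Y)\le\E\chi(Y)$ for every convex Lipschitz function $\chi$.
\end{lemma}

\begin{proof}
If $\gamma=-\infty$, then $Y=\tilde Y$ almost surely. Otherwise, let $\chi'$ be the right derivative. At each point, either $\tilde Y=\gamma$ or $\gamma<\tilde Y\le Y$. In both cases
$\chi(Y)-\chi(\tilde Y)\ge\chi'(\tilde Y)(Y-\tilde Y)\ge\chi'(\gamma)(Y-\tilde Y)$.
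Now take expectations.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:floor}]
Let $J:=\{t:y_i(t)>t-c_i\}$. If $J$ has probability zero, mean preservation forces $c_i=0$ and $y_i(t_i)=t_i$ almost surely. We then use the identity, which has floor $-\infty$.

Otherwise $J=(-\infty,\zeta)$ for some $\zeta\le\infty$, because $y_i(t)-t$ is continuous and nonincreasing. Choose $\gamma\in\R$ such that $\max\{\gamma,t_i-c_i\}$ and $y_i(t_i)$ have the same mean conditional on $J$. If $\zeta<\infty$, we can take $\gamma\le\zeta-c_i$, since $y_i\le y_i(\zeta)=\zeta-c_i$ on $J$. Replacing $y_i$ on $J$ by $\max\{\gamma,t-c_i\}$ therefore gives a score with floor $\gamma$.

When the score takes a value $z\ge t_i-c_i$, cancelling an audit of $i$ does not lower the weight. The maximum in $W$ may then be taken over outcomes with $i\notin K$. Its expectation over $\bt_{-i}$ is a convex Lipschitz function $\chi(z)$ that does not depend on $t_i$. Lemma~\ref{lem:convex}, applied conditionally on $J$, shows that $D$ does not increase.
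\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The minimum of $D$ exists by compactness. Lemma~\ref{lem:bic} and \eqref{eq:weak} give $V\le\min D$. Lemma~\ref{lem:logit} gives $V\ge\Pi(x^\eta)\ge\min D-\eta n\log3$ for every $\eta>0$. Applying Lemma~\ref{lem:floor} to each agent completes the proof of (i). Part (ii) is the case of equality in \eqref{eq:weak}.

For (iii), let $x$ be the $L^1$ limit of $x^\eta$, and take a sequence $\eta\downarrow0$ along which the convergence is almost sure. Dominated convergence gives $\Pi(x)=V$. Each $B_i$ is an $L^1$ limit of constants, so it is constant outside a null set of types. Treat every report in that null set as one fixed report outside it. This changes $x$ only on a null set and does not affect the interim probabilities of the other agents. Doing so for each agent makes $x$ balanced, and hence optimal.

By \eqref{eq:Z}, the probabilities under $x^\eta$ that $i$ wins and that he is audited are
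\[
1-\frac{Z_0}{Z_0+Z_1e^{y_i^\eta(t_i)/\eta}+Z_2e^{t_i/\eta}}
\qquad\text{and}\qquad
\frac{Z_2}{Z_0e^{-t_i/\eta}+Z_1e^{(y_i^\eta(t_i)-t_i)/\eta}+Z_2}.
\]
Both are nondecreasing in $t_i$, since $y_i^\eta$ is admissible. The property passes to $x$ on the set of profiles where the sequence converges to it. \qed

\subsection{The binomial inequality}

\begin{proof}[Proof of Lemma~\ref{lem:binom}]
Let $p_j:=\Pr(\mathrm{Bin}(r,h)=j)$. We have
\[
\Pr(\mathrm{Bin}(r-1,h)=j)=\frac{(j+1)p_{j+1}}{rh}=\frac{(r-j)p_j}{r(1-h)},
\]
and therefore
\begin{align}
rh(\psi-M)&=k\sum_{k<j\le m}p_j-(m-k)\sum_{j>m}p_j,\label{eq:psiM}\\
r(1-h)(\psi-L)&=(r-m)\sum_{k\le j<m}p_j-\sum_{j<k}(m-j)p_j.\label{eq:psiL}
\end{align}
Summing $(j-rh)p_j=(1-h)\big(jp_j-(j+1)p_{j+1}\big)$ gives de Moivre's identities,
\[
\sum_{j>m}(j-rh)p_j=h(r-m)p_m,\qquad \sum_{j<k}(rh-j)p_j=(1-h)kp_k.
\]

Suppose first that $h(r-m)\le(1-h)k$. For $j>m$ we have $j-rh>m-rh\ge(1-h)(m-k)$, so
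\[
(1-h)(m-k)\sum_{j>m}p_j\le h(r-m)p_m\le(1-h)kp_m.
\]
The first inequality is strict if $r>m$, and the second is strict if $r=m$. By \eqref{eq:psiM}, $\psi>M$.

Suppose instead that $h(r-m)>(1-h)k$. For $j<k$ we have $rh-j>h(m-j)$, so
\[
h\sum_{j<k}(m-j)p_j<(1-h)kp_k<h(r-m)p_k.
\]
By \eqref{eq:psiL}, $\psi>L$. This proves the first claim.

Since $g_l'(h)=r\Pr(\mathrm{Bin}(r-1,h)<l)$, the number $M(h)$ is the average of $\psi$ over $[0,h]$, and $M'=(\psi-M)/h$. Likewise, $L(h)$ is the average of the nonincreasing function $g_m'/r$ over $[h,1]$. So $L'\le0$, and $L'<0$ if $r>m$. Wherever $L-M\ge0$, the first claim gives $\psi>M$, and hence $(L-M)'<0$. If $L-M\ge0$ at $h_0$, it follows that $L-M>0$ on $(0,h_0)$. This proves the second claim.
\end{proof}

Now let $r=n>m>k\ge1$. For a guarantee $\varphi$, define
\[
C_1(h):=g_m(h),\qquad C_2(h):=g_k(h)+nh\varphi,\qquad C_3(h):=m-n(1-h)\varphi.
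\]
These are EK's bounds $c^{allo}$, $c^{aud}_\varphi$ and $c^{ic}_\varphi$, evaluated at $1-h$.

\begin{lemma}\label{lem:order}
If $C_1$ is the smallest of the three bounds at $h_0\in(0,1)$, possibly with a tie, then it is the unique smallest on $(0,h_0)$. Apart from at most two points, $(0,1)$ splits into three consecutive, possibly empty, intervals on which the unique smallest bound is $C_1$, $C_2$ and $C_3$, in this order.
\end{lemma}

\begin{proof}
We have $C_1\le C_2$ if and only if $M\le\varphi$, and $C_1\le C_3$ if and only if $\varphi\le L$. If $M(h_0)\le\varphi\le L(h_0)$, then Lemma~\ref{lem:binom} and $L'<0$ give $M<\varphi<L$ on $(0,h_0)$. The second statement follows because $C_2-C_3=g_k+n\varphi-m$ is strictly increasing.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:EK}]
By definition, $C^{allo}$ is the set of types $t$ such that $C_1$ is smallest at $h=1-F(t)$. It contains $t=1$. The claim follows from Lemma~\ref{lem:order}.
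\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}

Write $v_i:=t_i-c_i$. For a score profile $y$, put $z_i:=y_i(t_i)^+$ and $\mu_i:=(v_i-z_i)^+$. In the capacity model, $W$ depends on the scores only through $z$. Since $y_i(t_i)\le z_i$ and $v_i\le z_i+\mu_i$, every outcome has weight at most $\sum_Sz_i+\sum_K\mu_i$. Thus
\begin{equation}\label{eq:top}
W\le\Top_m(z)+\Top_k(\mu).
\end{equation}

\medskip
\noindent\emph{Case (a): $k=m$.} Take an optimal profile with floors $\gamma_i$. Every winner can be audited, so $W$ is the sum of the $m$ largest of the numbers $\max\{\gamma_i,v_i,0\}$. We have $\E v_i\le\E t_i\le\E\max\{\gamma_i,v_i\}$. Hence $\max\{\gamma_i',t-c_i\}$ is a score for some $\gamma_i'\le\gamma_i$. Using these scores does not increase $W$.

\medskip
\noindent\emph{Case (b): $m=n$.} Here $W=\sum_jz_j+\Top_k(\mu)$. We modify an optimal profile one agent at a time. Since $0\le\mu_i\le v_i^+$, there is $d\in[0,\infty]$ with $\E\min\{v_i^+,d\}=\E\mu_i$. Choose $\gamma$ so that $\tilde y_i(t):=\max\{\gamma,t-c_i-d\}$ is a score.

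The new value of $\mu_i$ is at most $\min\{v_i^+,d\}$. The function $\Top_k$ is convex, Lipschitz and nondecreasing in each entry. By Lemma~\ref{lem:convex}, with $Y=-\mu_i$ and $X=-v_i^+$, the expectation $\E\Top_k(\mu)$ does not increase. Neither does $\E z_i$. If $\gamma\ge0$, its new value is $\E t_i\le\E z_i$. If $\gamma<0$, its new value is $\E(v_i-d)^+=\E v_i^+-\E\mu_i\le\E z_i$.

\medskip
\noindent\emph{Case (c): identical agents.} The set $\cY$ and the function $D$ are convex. Averaging over permutations of the agents and applying Lemma~\ref{lem:floor}, we obtain an optimal common score $y$ with a floor $\gamma$. The constructions in (a) and (b) preserve symmetry, so we may assume $k<m<n$. We drop the agent index, and first suppose that $F$ has a positive density on all of $\R$.

View $z$ and $\mu$ as functions of $v$. For $v\le\gamma^+$ we have $z=\gamma^+$ and $\mu=0$, and for $v\ge\gamma^+$ we have $z+\mu=v$. Both functions are nondecreasing. Equality therefore holds in \eqref{eq:top}: audit and serve those of the $k$ highest types that have $\mu>0$, and also serve those of the $m$ highest that have $z>0$. For $s>0$, define
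\[
h(s):=\Pr(v>s),\qquad\theta_1(s):=z'(s),\qquad\theta_2(s):=\mu'(s),\qquad\theta_3(s):=\mathbf 1_{\{s<\gamma^+\}}.
\]
Almost everywhere, the $\theta_j$ are nonnegative and sum to one. The expected number of the $l$ highest net types that exceed $s$ is $g_l(h(s))$. Hence
\begin{equation}\label{eq:layer}
V=D(y)=\int_0^\infty\big[\theta_1g_m(h)+\theta_2g_k(h)+\theta_3m\big]\,\mathrm ds.
\end{equation}

Take an optimal balanced mechanism. Let $P$, $A$ and $\varphi$ be the averages over agents of $P_i$, $A_i$ and $\varphi_i$, so that $P=A+\varphi$. As in EK,
\[
n\E\big[P\,\mathbf 1_{\{v>s\}}\big]\le C_j(h(s)),\qquad j=1,2,3.
\]
The first bound holds because there are $m$ objects, and the second because there are $k$ audits. The third holds because the types with $v\le s$ receive at least $n(1-h(s))\varphi$ objects in expectation. The payoff of the mechanism is $n\E[vP]+n\varphi c$, and $P\ge\varphi$. Therefore
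\begin{align*}
V&\le n\varphi(c-\E v^-)+\int_0^\infty\min_jC_j(h)\,\mathrm ds\\
&\le n\varphi(c-\E v^-)+\int_0^\infty\sum_j\theta_jC_j(h)\,\mathrm ds
=V+n\varphi(\E t-\E z)\le V.
\end{align*}
The equality uses \eqref{eq:layer} together with
\[
\int_0^\infty\theta_2h\,\mathrm ds=\E\mu,\qquad
\int_0^\infty\theta_3(1-h)\,\mathrm ds=\E(\gamma^+-v^+)^+=\E(z+\mu-v^+).
\]
The last inequality uses $\E z\ge\E y=\E t$.

It follows that, for almost every $s$, $\theta_j(s)>0$ only if $C_j$ is smallest at $h(s)$. Since $h$ is strictly decreasing, Lemma~\ref{lem:order} gives $s_0\in[\gamma^+,\infty]$ such that $\theta_1=0$ almost everywhere below $s_0$ and $\theta_1=1$ almost everywhere above it. Thus $y(t)^+=\max\{\gamma^+,t-\delta\}$, where $\delta=c+s_0-\gamma^+$. If $\gamma>0$, we are done. Otherwise $\E(t-\delta)\le\E t=\E y\le\E(t-\delta)^+$, so $\max\{\gamma',t-\delta\}$ is a score for some $\gamma'\le0$. It has the same positive part as $y$ and is therefore optimal.

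For general $F$, add independent normal noise with mean zero and standard deviation $\sigma$ to each type. Let $V^\sigma$ be the value of the perturbed problem, and let $y^\sigma$ be an optimal common score of the form \eqref{eq:hinge} for it. An optimal score for $F$ becomes a score for the perturbed problem after a shift by a constant of size at most $\sigma$. Since $W$ is Lipschitz in the types and in the values of the scores, $V^\sigma\le V+O(\sigma)$. By \eqref{eq:bound}, there is a sequence $\sigma\downarrow0$ along which $y^\sigma$ converges locally uniformly and its two parameters converge in the extended reals. The limit $y$ has the form \eqref{eq:hinge}. By dominated convergence, it is a score for $F$ and $D(y)=\lim V^\sigma\le V$. \qed

\subsection{Proof of Theorem~\ref{thm:all}}

Choose $b\ge\gamma+1$ with $b-1\ge\sup I$. Change $y$ to the right of $b-1$ so that it has slope $1/2$ on $[b-1,b]$ and slope $1$ beyond $b$. Put
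\[
\delta:=b-y(b)>0,\qquad y_0(t):=\max\{\gamma,t-\delta\},\qquad y^*:=(y,y_0,\dots,y_0).
\]
We construct distributions for which $y^*$ is the unique optimal profile. The proof uses an auxiliary rule that maximizes the weight for $y^*$. This rule serves only to bound $D$ and need not be BIC.

Let $r:=n-1\ge m$, and define $M$, $L$ and $\psi$ by \eqref{eq:MLpsi} with this $r$. Each agent $j\ge2$ draws an independent uniform \emph{rank} $u_j\in[0,1]$. Small ranks will correspond to high types. Let $X(u)$ be the number of these ranks below $u$, and let $Q_l(u):=\Pr(X(u)<l)$. For $1\le l\le r$, the polynomial $Q_l$ decreases from $1$ to $0$ and has negative derivative on $(0,1)$.

\medskip
\noindent\emph{Step 1: The auxiliary rule.} Fix $h\in(0,1)$ and a small $\varepsilon\ge0$. With probability $\varepsilon$, the type of agent~1 is uniform on $[\gamma,b+1]$. Otherwise it lies below $\gamma$, with a conditional distribution to be chosen in Step~3. Put $\varphi_1:=Q_m(h)-Q_k(h+\varepsilon)>0$. For $t\in[\gamma,b]$, define $\beta(t)$ and $\alpha(t)$ by
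\begin{equation}\label{eq:alpha}
\beta(t):=h+\varepsilon\,\frac{b-t}{b-\gamma},\qquad Q_m(\alpha(t))-Q_k(\beta(t))=\varphi_1.
\end{equation}
For $t\in(b,b+1]$, let $\alpha(t):=\alpha(b)(b+1-t)$. For $t<\gamma$, let $\alpha(t):=\omega$, where $Q_m(\omega)=\varphi_1$.

If $\varepsilon$ is small enough, uniformly for $h$ in a compact subset of $(0,1)$, these quantities are well defined and satisfy $\alpha(b)>0$ and $\omega>h+\varepsilon$. We have $\alpha(\gamma)=h=\beta(b)$. If $\varepsilon>0$, then $\alpha$ maps $[\gamma,b+1]$ onto $[0,h]$ and $\beta$ maps $[\gamma,b]$ onto $[h,h+\varepsilon]$, and both maps are decreasing and bi-Lipschitz.

For $t\in[\gamma,b]$, define the event
\[
E(t):=\{X(\alpha(t))<m\ \text{ and }\ X(\beta(t))\ge k\}.
\]
Since $\alpha(t)\le\beta(t)$, the inequality $X(\beta(t))<k$ implies $X(\alpha(t))<m$. By \eqref{eq:alpha}, $E(t)$ therefore has probability $\varphi_1$. Ties between ranks have probability zero and are ignored. The rule is as follows.
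\begin{itemize}
\item Agent 1 is given the rank $\alpha(t_1)$. The $m$ agents with the smallest ranks win.
\item If agent 1 wins, he is audited exactly when $t_1\ge\gamma$ and $E(\min\{t_1,b\})$ fails.
\item The remaining audits go, in increasing order of rank, to the other winners whose rank is below $h+\varepsilon$.
\end{itemize}
Every type of agent 1 wins unaudited with probability $\varphi_1$. Let $B(u)$ be the probability that an agent $j\ge2$ with rank $u$ wins unaudited. If $t_1<\gamma$, then agent~1 does not affect the agents with ranks below $h+\varepsilon$. Hence
\begin{equation}\label{eq:Bpsi}
|B(u)-\psi(u)|\le\varepsilon\quad\text{for }u<h+\varepsilon.
\end{equation}
For $u>h+\varepsilon$, $B(u)$ is simply the probability of winning, which is nonincreasing in $u$.

\medskip
\noindent\emph{Step 2: The choice of $h$ and $\varepsilon$.} We show that there are $h$, $\varepsilon>0$ and $\varphi$ such that $\Gamma(u):=\int_0^u(B(s)-\varphi)\,\mathrm ds$ satisfies
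\begin{equation}\label{eq:Gamma}
\Gamma(h)=\Gamma(1)=0,\qquad\Gamma<0\text{ on }(0,h),\qquad\Gamma>0\text{ on }(h,1).
\end{equation}
Consider
\[
R(h,\varepsilon):=\frac1h\int_0^hB(u)\,\mathrm du-\frac1{1-h}\int_h^1B(u)\,\mathrm du.
\]
All thresholds in the rule are continuous in $(h,\varepsilon)$, so $R$ is continuous by dominated convergence. At $\varepsilon=0$, the first average equals $M(h)$. Counting the objects left for ranks above $h$ shows that the second equals
\[
\tilde L(h):=\frac{\E(m-X(h))^+-\Pr(k\le X(h)<m)}{r(1-h)}<L(h).
\]
As $h\to0$, we have $M\to0$ and $\tilde L\to m/r$. As $h\to1$, we have $M\to(m-k)/r$ and $\tilde L\to0$. For the last limit, note that the event $X(h)=m-1$ contributes nothing to the numerator, and that $\Pr(X(h)\le m-2)=O((1-h)^2)$.

Thus $R(\cdot,0)$ has opposite signs at the ends of some compact interval in $(0,1)$. For every small $\varepsilon>0$, the function $R(\cdot,\varepsilon)$ has a zero $h$ in that interval. Let $\varphi$ be the common value of the two averages at this zero. Then $\Gamma(h)=\Gamma(1)=0$.

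Along a sequence $\varepsilon\downarrow0$, we have $h\to h_0\in(0,1)$ and $\varphi\to M(h_0)=\tilde L(h_0)<L(h_0)$. By Lemma~\ref{lem:binom}, $M$ is strictly increasing on $(0,h_0]$, and there is a small $\kappa>0$ with $\psi>M(h_0)$ on $[h_0-\kappa,h_0+\kappa]$. Take $\varepsilon$ far enough along the sequence. By \eqref{eq:Bpsi}, $B>\varphi$ on $[h_0-\kappa,h+\varepsilon)$. So $\Gamma<0$ on $[h_0-\kappa,h)$ and $\Gamma>0$ on $(h,h+\varepsilon]$. For $0<u\le h_0-\kappa$,
\[
\Gamma(u)\le u\big(M(h_0-\kappa)+\varepsilon-\varphi\big)<0.
\]
On $[h+\varepsilon,1]$, the function $\Gamma$ is concave, positive at the left end and zero at the right end. This proves \eqref{eq:Gamma}.

\medskip
\noindent\emph{Step 3: The distributions.} Agent $j\ge2$ has type $\tau(u_j)$. On $[0,h+\varepsilon]$, define $\tau$ by
\[
\tau(\alpha(t)):=y(t)+\delta\quad(\gamma\le t\le b+1),\qquad
\tau(\beta(t)):=\gamma+t-y(t)\quad(\gamma\le t\le b).
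\]
Both formulas give $\tau(h)=\gamma+\delta$. Since $y$ is admissible, $\tau$ is continuous and nonincreasing, and it runs from $b+1$ down to $\gamma$.

It remains to choose the two distributions below $\gamma$. For each agent $i$, the types above $\gamma$ make a strictly positive contribution to $\E[t_i-y_i^*(t_i)]$. Below $\gamma$ the integrand is $t_i-\gamma$. Mean preservation therefore requires a specific conditional mean, strictly less than $\gamma$. Choose $\underline t$ below $I$ and below both required means, and take strictly positive densities on $[\underline t,\gamma]$ with those means. Extend $\tau$ continuously to $[h+\varepsilon,1]$ by the corresponding upper quantile function.

Now $y^*\in\cY$, and all distributions have support $[\underline t,b+1]$. Under the hypothesis of (iii), $\tau$ is bi-Lipschitz on $[0,h+\varepsilon]$. This proves (iii).

\medskip
\noindent\emph{Step 4: The auxiliary rule maximizes the weight for $y^*$.} We show that it attains the bound \eqref{eq:top}. Every agent's score, including that of agent~1, is the value of $y_0\circ\tau$ at his rank. This function is positive and nonincreasing, so the winners have $m$ highest scores.

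For $j\ge2$, we have $\mu_j=\min\{\tau(u_j)-\gamma,\delta\}^+$. This is nonincreasing in $u_j$, equals $t_j-y_0(t_j)$ for $u_j\le h+\varepsilon$, and vanishes for larger ranks. At $u_j=\beta(t)$ it equals $t-y(t)$. Since $k\le m-1$, the $k$ smallest ranks among the agents $j\ge2$ all win. It thus suffices to check the audit decision for agent~1.

If he is not audited, then either $t_1<\gamma$ and $\mu_1=0$, or $X(\beta(\min\{t_1,b\}))\ge k$. In the latter case, $k$ other agents have $\mu_j\ge\mu_1$. If he is audited, then $\mu_1=t_1-y(t_1)$. Either $t_1>b$ and $\mu_1=\delta$ is the largest possible value, or $X(\beta(t_1))<k$ and fewer than $k$ other agents have $\mu_j>\mu_1$. In every case the audits contribute $\Top_k(\mu)$.

\medskip
\noindent\emph{Step 5: Optimality.} Let $\tilde y\in\cY$ be any optimal profile. For $j\ge2$, put $\Delta_j(u):=\tilde y_j(\tau(u))-y_0(\tau(u))$. This function is continuous and has integral zero. Since $\tilde y_j$ is admissible, $\Delta_j$ is nondecreasing on $[0,h]$, where $y_0$ has slope one, and nonincreasing on $[h,1]$, where $y_0$ is constant.

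Let $o$ be the outcome of the auxiliary rule. Agent~1 wins unaudited with constant probability, so changing his score does not change the expected weight. By Step~4 and integration by parts,
\begin{align*}
D(\tilde y)\ge\E\, w(o,\bt,\tilde y)
&=D(y^*)+\sum_{j\ge2}\int_0^1(B(u)-\varphi)\Delta_j(u)\,\mathrm du\\
&=D(y^*)-\sum_{j\ge2}\int_0^1\Gamma\,\mathrm d\Delta_j\ \ge\ D(y^*).
\end{align*}
The last step uses \eqref{eq:Gamma}. Hence $y^*$ is optimal and equality holds throughout. Because the signs in \eqref{eq:Gamma} are strict, each $\Delta_j$ is constant, and therefore zero. Moreover, the auxiliary rule almost surely maximizes the weight for $\tilde y$ as well.

\medskip
\noindent\emph{Step 6: Uniqueness.} For almost every $t\in(\gamma,b)$, the last statement holds conditionally on $t_1=t$. Fix such a $t$ and a small $\rho>0$. Consider the event that $m-1$ of the other agents have rank below $\alpha(t)-\rho$, one agent $j$ has rank within $\rho$ of $\alpha(t)$, and any remaining agents have larger ranks. On this event:
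\begin{itemize}
\item If $u_j>\alpha(t)$, then agent 1 wins unaudited and $j$ loses. Hence $\tilde y_1(t)\ge y_0(\tau(u_j))$.
\item If $u_j<\alpha(t)$, then $j$ wins unaudited and agent 1 loses. Hence $\tilde y_1(t)\le y_0(\tau(u_j))$.
\end{itemize}
Both cases have positive probability. Letting $\rho\downarrow0$ gives $\tilde y_1(t)=y_0(\tau(\alpha(t)))=y(t)$. By continuity, $\tilde y_1=y$ on $[\gamma,b]$. The function $y$ is constant to the left of this interval and has slope one to its right, so admissibility gives $\tilde y_1\le y$ everywhere. The two functions have the same mean and must therefore agree on the support. This proves (i).

Finally, equality holds almost surely in \eqref{eq:top} by Step~4. Every outcome of maximal weight thus satisfies $\sum_Sz_i=\Top_m(z)$, and all scores are positive. Theorem~\ref{thm:main}(ii) and Lemma~\ref{lem:bic} give (ii). \qed

\subsection{Proof of Theorem~\ref{thm:comp}}

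Let $\ell:=\sum_i|T_i|$. Say that an agent has \emph{status} $0$ if he loses, $1$ if he wins unaudited, and $2$ if he wins and is audited.

\medskip
\noindent\emph{Step 1: Interim probabilities of a weight-maximizing rule.} Fix arbitrary rational numbers $y_i(t)$, for $i\in N$ and $t\in T_i$. The three statuses of type $t$ of agent $i$ have weights $0$, $y_i(t)$ and $t-c_i$. Scale all these weights to integers by a common factor. Then add $a3^{-i}$ to the weight of status $a$ for agent $i$, and call the result $w_i(t,a)$. The total perturbation of an outcome lies in $[0,1)$ and is different for different outcomes. Every profile now has a unique best outcome, which also maximizes the original weight. This defines a deterministic rule.

The best outcome solves a flow problem. Each agent $i$ sends one unit to one of three nodes $0,1,2$, along an uncapacitated arc of weight $w_i(t_i,a)$ to node $a$. There are arcs $2\to1$ of capacity $k$ and $1\to0$ of capacity $m$, both of weight zero, and node $0$ absorbs all flow. Integral flows correspond to feasible outcomes. In particular, the rule can be evaluated in polynomial time.

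A feasible flow has maximal weight if and only if its residual network has no cycle of positive weight (Ahuja, Magnanti and Orlin 1993, Theorem~9.1). A residual cycle can enter an agent's node only from the node of his current status. Whether an outcome is best is therefore determined by $|S|$, $|K|$, and the six numbers
\[
d_{aa'}:=\max\{w_i(t_i,a')-w_i(t_i,a):\text{agent $i$ has status $a$}\},\qquad a\ne a',
\]
where $\max\emptyset=-\infty$. Indeed, it suffices to look for a positive cycle on the three status nodes, using arcs of weight $d_{aa'}$ and the residual arcs of the two capacity arcs.

This summary takes at most $(n+1)^2(\ell+1)^6$ values and can be updated one agent at a time. Fix an agent $i$, a type $t$ and a status $a$, and give the resulting summary mass one. Add the other agents in turn. For each type and each status of the new agent, multiply the mass of every current summary by the probability of that type, and credit the product to the updated summary. At the end, add up the masses of the summaries that are feasible and admit no positive cycle. Every profile has exactly one best outcome, so this sum is the probability that type $t$ of agent $i$ receives status $a$. All $A_i(t)$ and $B_i(t)$ can thus be computed exactly in polynomial time.

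\medskip
\noindent\emph{Step 2: A linear program.} Consider the program in the variables $\nu$ and $y_i(t)$ that minimizes $\nu$ subject to $\E y_i(t_i)=\E t_i$ for all $i$ and
\[
\nu\ge\sum_i\E\big[A_i^x(t_i)(t_i-c_i)+B_i^x(t_i)y_i(t_i)\big]\quad\text{for every deterministic mechanism }x.
\]
The largest right-hand side is the expected maximal weight. By \eqref{eq:weak} and Theorem~\ref{thm:main}, the program has value $V$. Step~1 is a polynomial-time separation oracle for it. All constraints have polynomial encoding length, because the interim probabilities have the product of the denominators of the input probabilities as a common denominator.

For a rational linear program with a finite optimum and such an oracle, the ellipsoid method finds in polynomial time an optimal dual solution supported on polynomially many constraints returned by the oracle (Gr\"otschel, Lov\'asz and Schrijver 1988, Section~6.5). Here a dual solution consists of weights $\lambda_x\ge0$ with $\sum_x\lambda_x=1$ and numbers $\varphi_i$ such that
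\[
\sum_x\lambda_xB_i^x(t)=\varphi_i\quad\text{for all $i$ and }t\in T_i.
\]
The lottery $\lambda$ over the rules from Step~1 is therefore a balanced mechanism. Its payoff is
\[
\sum_x\lambda_x\sum_i\E[A_i^x(t_i)(t_i-c_i)]+\sum_i\varphi_i\E t_i.
\]
This is the dual objective, which equals $V$. \qed

\section*{References}
\begin{small}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item Ahuja, R. K., Magnanti, T. L. and Orlin, J. B. (1993). \emph{Network Flows}. Prentice Hall.
\item Ben-Porath, E., Dekel, E. and Lipman, B. L. (2014). Optimal allocation with costly verification. \emph{American Economic Review} 104, 3779--3813.
\item Ben-Porath, E., Dekel, E. and Lipman, B. L. (2019). Mechanisms with evidence: Commitment and robustness. \emph{Econometrica} 87, 529--566.
\item Border, K. C. (1991). Implementation of reduced form auctions: A geometric approach. \emph{Econometrica} 59, 1175--1187.
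\item Cai, Y., Daskalakis, C. and Weinberg, S. M. (2012). Optimal multi-dimensional mechanism design: Reducing revenue to welfare maximization. \emph{Proceedings of FOCS 2012}.
\item Che, Y.-K., Kim, J. and Mierendorff, K. (2013). Generalized reduced-form auctions: A network-flow approach. \emph{Econometrica} 81, 2487--2520.
\item Chua, G. A., Hu, G. and Liu, F. (2023). Optimal multi-unit allocation with costly verification. \emph{Social Choice and Welfare} 61.
\item Cominetti, R. and San Mart\'in, J. (1994). Asymptotic analysis of the exponential penalty trajectory in linear programming. \emph{Mathematical Programming} 67, 169--187.
\item Cuturi, M. (2013). Sinkhorn distances: Lightspeed computation of optimal transport. \emph{Advances in Neural Information Processing Systems} 26.
\item Dughmi, S., Hartline, J., Kleinberg, R. and Niazadeh, R. (2017). Bernoulli factories and black-box reductions in mechanism design. arXiv:1703.04143.
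\item Erlanson, A. and Kleiner, A. (2024). Optimal allocations with capacity constrained verification. arXiv:2409.02031.
\item Gr\"otschel, M., Lov\'asz, L. and Schrijver, A. (1988). \emph{Geometric Algorithms and Combinatorial Optimization}. Springer.
\item Hu, G. and Li, Y. (2026). Vertical assignment with costly verification. arXiv:2612.01204.
\item Taori, V. (2026). Optimal sequential assignment with capacity constrained verification. arXiv:2608.10478.
\end{list}
\end{small}

\end{document}
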